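# Bisimulation Finiteness of Pushdown Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pushdown Petri net has a finite control, a stack, and any number of Petri net counters. We show that it is decidable whether such a system is bisimilar to some finite-state process. The proof reduces this question to reachability, and yields a common generalisation of the known theorems for Petri nets and for pushdown automata. For Petri nets it also shows that the problem is Ackermann-complete.

## 1 Introduction

A process is *bisimulation finite*, or *regular*, if it is bisimilar to a state of some finite transition system. Such a process may have infinitely many states, but it can be replaced by a finite one in any verification task that respects bisimilarity. The survey [13] gives an account of the problem of recognising these processes.

The problem has been solved separately for the two classical kinds of unbounded storage. Jančar and Esparza [11] proved it decidable for Petri nets. For stacks, decidability was obtained for context-free processes [3], then for one-counter processes [9], and finally, by Jančar [10], for all pushdown automata. Göller and Parys [5] gave an elementary algorithm for the last case.

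*Pushdown Petri nets*, also known as pushdown vector addition systems with states, put both kinds of storage under one finite control. It is decidable whether such a net has finitely many reachable configurations [16], and Guttenberg, Keskin and Meyer [6] have recently shown that reachability is decidable. To our knowledge, the decidability of bisimulation finiteness has remained open for this model. We prove that it is decidable. The theorem of [6] is used only to answer reachability queries; the reduction to such queries does not depend on it.

Neither of the earlier solutions carries over directly. The arguments for pushdown automata need a finite control, and the one in [10] calls Sénizergues's decision procedure for bisimilarity [18], which has no counterpart for Petri nets [8]. The argument for Petri nets replaces large counter values by $\omega$. This is unsound when the counters are correlated with the stack (Example 3.1).

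We shall instead close the set of reachable configurations under limits, letting the stack and the counters become infinite together. Bisimulation finiteness turns out to be equivalent to two conditions on the limits whose stack is ultimately periodic. Our induction on the set of infinite counters follows [11], and periodic limit stacks are used in [10]. The new step is the passage from periodic limits to arbitrary ones. For this we use the amalgamation of runs [1, 15] to bury a tail of an arbitrary limit stack under a long periodic prefix.

Section 2 fixes the notation and states the results that we use. In Section 3 we introduce the two conditions and show that they are necessary. In Section 4 we show that they are sufficient. Section 5 derives the decision procedure, and Section 6 determines the complexity of the problem for Petri nets.

## 2 Bisimilarity and pushdown Petri nets

All labelled transition systems in this paper are finitely branching. A symmetric relation on states is a *bisimulation* if, whenever it relates $s$ and $t$, every transition $s\xrightarrow{a}s'$ is matched by a transition $t\xrightarrow{a}t'$ with $s'$ and $t'$ related. The largest bisimulation is denoted by $\sim$. Its approximants are defined as usual: $\sim_0$ is the universal relation, and $s\sim_{k+1}t$ if each transition of either state is matched by the other up to $\sim_k$.

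A set of states is *finite up to* $\sim$ if it meets finitely many $\sim$-classes. A state is *bisimulation finite* if the set of states reachable from it is finite up to $\sim$.

**Comparison with a finite system.** Let $F$ be a finite, possibly empty, transition system with $|F|$ states. A state is *$F$-like* if it is bisimilar to a state of $F$. It is *$F$-alien* if it is not $\sim_{|F|}$-related to any state of $F$. Successors of $F$-like states are $F$-like. The following lemma is well known (see [12, 13]).

**Lemma 2.1.** A state is $F$-like iff it cannot reach an $F$-alien state. Two $F$-like states related by $\sim_{|F|}$ are bisimilar.

*Proof.* Both claims are trivial if $F$ is empty, so let $n=|F|\ge 1$. On $F$ the descending chain of approximants is stable from $\sim_{n-1}$ on, so $\sim_{n-1}$ coincides with $\sim$ there. This gives the second claim.

Clearly an $F$-like state reaches no $F$-alien state. Conversely, suppose that $s$ reaches none. Relate each $t$ reachable from $s$ to all $f\in F$ with $t\sim_n f$. A transition of $t$ or $f$ is matched by the other, with targets $t'\sim_{n-1}f'$. There is $g\in F$ with $t'\sim_n g$. Then $g\sim_{n-1}f'$, so $g\sim f'$ and $t'\sim_n f'$. Hence the symmetric closure of this relation is a bisimulation. ∎

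**Pushdown Petri nets.** It is convenient to admit infinite stacks and infinite counter values from the start. We write $\mathbb N_\omega=\mathbb N\cup\{\omega\}$, with $\omega\pm n=\omega$.

**Definition 2.2.** A *pushdown Petri net* consists of a finite set $Q$ of control states, a finite stack alphabet $\Gamma$ with a special symbol $\bot$, a dimension $d$, and finitely many labelled rules
$$(p,X,\delta^-)\xrightarrow{a}(q,\alpha,\delta^+).$$
Here $p,q\in Q$, $X\in\Gamma\setminus\{\bot\}$, $\alpha\in(\Gamma\setminus\{\bot\})^*$ and $\delta^-,\delta^+\in\mathbb N^d$. A *configuration* is an element of $Q\times\Gamma^\omega\times\mathbb N_\omega^d$. The rule above yields the transitions
$$(p,Xw,m)\xrightarrow{a}(q,\alpha w,m-\delta^-+\delta^+)\qquad(m\ge\delta^-).$$
A configuration $(p,w,m)$ is *ordinary* if $w\in(\Gamma\setminus\{\bot\})^*\bot^\omega$ and $m\in\mathbb N^d$. It is *periodic* if $w=ux^\omega$ for finite words $u$ and $x\neq\varepsilon$.

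Pushdown automata are the case $d=0$. Petri nets are the case in which the stack holds a single symbol that no rule changes. We presuppose a net and an ordinary configuration $c_0$, and we denote by $R$ the set of configurations reachable from $c_0$.

Write $c\approx_k c'$ if $c$ and $c'$ have the same control state, the same first $k$ stack symbols, and the same values $\min(m_i,k)$ for all counters $i$. The classes of these equivalences are a basis of a compact topology on configurations. We denote the closure of a set $B$ by $\overline B$. Let $b\ge1$ bound all entries of the vectors in the rules.

**Lemma 2.3.**

1. If $c\approx_{k+b}c'$ and $c\xrightarrow{a}e$, then $c'\xrightarrow{a}e'$ for some $e'\approx_k e$.
2. If $c\approx_{kb}c'$, then $c\sim_k c'$.
3. The set $\overline R$ is closed under transitions.
4. For finite $F$, the set $U_F$ of configurations that are not $F$-like is open. Hence $\overline R\cap U_F\subseteq\overline{R\cap U_F}$.

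*Proof.* For (1), apply the same rule to $c'$. Items (2) and (3) follow from (1). For (4), let $c\in U_F$. By Lemma 2.1 it reaches an $F$-alien configuration, say in $l$ steps. By (1) and (2), so does every $c'\approx_{(l+|F|)b}c$. ∎

By (2), the $F$-alien configurations form a union of $\approx_{|F|b}$-classes, and these classes can be computed.

**Results that we use.** A *net language* is the set of words labelling the paths from an ordinary configuration to a configuration $(q,\bot^\omega,0)$, in a pushdown Petri net whose rules may also be labelled by $\varepsilon$. By the standard constructions, net languages are effectively closed under reversal and rational transductions.

**Theorem 2.4** (Jančar [10]). It is decidable whether an ordinary configuration of a pushdown automaton is bisimulation finite.

**Theorem 2.5** (Guttenberg, Keskin and Meyer [6]). Reachability between ordinary configurations of a pushdown Petri net is decidable. Equivalently, emptiness of net languages is decidable.

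The next theorem is due to Anand, Schmitz, Schütze and Zetzsche [1]. The underlying ordering of runs of pushdown Petri nets goes back to [15].

**Theorem 2.6.** Let $L\subseteq\Sigma^*$ be a net language.

(i) There is a set of *runs*, with *embeddings* between them, as follows. Each run $\rho$ carries a sequence $\sigma_1,\dots,\sigma_r$ over $\Sigma\cup\{\varepsilon\}$, whose product is the *word* of $\rho$. The words of the runs are exactly the words of $L$. An embedding $f$ of $\rho$ into $\rho'$ determines *gaps* $G_0(f),\dots,G_r(f)\in\Sigma^*$ such that the word of $\rho'$ is $G_0(f)\sigma_1G_1(f)\cdots\sigma_rG_r(f)$. Moreover:

- **(W)** Every infinite sequence of runs has an infinite subsequence whose first member embeds into all later members.
- **(A)** For any embeddings $f$ and $g$ of $\rho$ into runs, and any $t\le r$, there is an embedding $h$ of $\rho$ into a run such that $G_t(h)=G_t(f)G_t(g)$ and $G_i(h)\in\{G_i(f)G_i(g),\,G_i(g)G_i(f)\}$ for all $i$.

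(ii) Using emptiness tests for net languages, one can compute a finite automaton for the set of scattered subwords of words of $L$. In particular, one can decide whether given letters are *simultaneously unbounded* in $L$, that is, whether for every $k$ some word of $L$ contains each of them at least $k$ times.

## 3 Conditions on periodic limits

We first illustrate why the stack and the counters have to be taken to the limit together.

**Example 3.1.** Let $c_0=(p,Z\bot^\omega,0)$, and consider the rules
$$(p,Z,0)\xrightarrow{a}(p,XZ,1),\qquad (p,X,0)\xrightarrow{a}(p,XX,1),$$
$$(p,X,1)\xrightarrow{a}(p,\varepsilon,0),\qquad (p,Z,1)\xrightarrow{a'}(p,Z,0).$$
The reachable configurations are $(p,X^nZ\bot^\omega,n)$, and each is bisimilar to an $a$-loop. So is their limit $(p,X^\omega,\omega)$. However, $(p,X^nZ\bot^\omega,\omega)$ can eventually perform $a'$, for every $n$.

Our first condition says that behaviour is continuous at the periodic limits that are bisimulation finite.

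> **(C)** If $c\in\overline R$ is periodic and bisimulation finite, then $c$ has a neighbourhood in which every member of $R$ is bisimilar to $c$.

It has the following reformulation, which is better suited to computation.

> **(C′)** For no finite $F$ does $\overline{R\cap U_F}$ contain a periodic $F$-like configuration.

**Proposition 3.2.** Conditions (C) and (C′) are equivalent.

*Proof.* A configuration violating (C′) is bisimulation finite and is a limit of members of $R$ that are not bisimilar to it. So it violates (C).

Conversely, let $c$ violate (C), and choose a finite $F$ such that $c$ is $F$-like. Then $c$ is a limit of configurations $c'\in R$ with $c'\not\sim c$ and $c'\sim_{|F|}c$. By Lemma 2.1 these belong to $U_F$. ∎

The second condition concerns the limits whose behaviour is that of a pushdown automaton.

**Definition 3.3.** A configuration $c$ is *pushdown-like* if there are a finite system $F$ and a number $N$ with the following property: every configuration reachable from $c$ in which some counter has a finite value greater than $N$ is $F$-like.

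> **(P)** If $c\in\overline R$ is periodic and pushdown-like, then $c$ is bisimulation finite.

**Proposition 3.4.** If $c_0$ is bisimulation finite, then (C) and (P) hold.

*Proof.* Let $F$ be the quotient of $R$ by $\sim$. Then $R\cap U_F$ is empty, so by Lemma 2.3(4) every member of $\overline R$ is $F$-like. This gives (P). Members of $\overline R$ related by $\approx_{|F|b}$ are bisimilar, by Lemmas 2.3(2) and 2.1. This gives (C). ∎

Neither condition is sufficient on its own.

**Example 3.5.** Take a Petri net with one counter and one action. In its initial state $p$ it may increment the counter or move to $q$. In $q$ it may only decrement the counter. The configurations $(q,n)$ are pairwise non-bisimilar, so no $(p,n)$ with finite $n$ is pushdown-like. All other members of $\overline R$ are bisimulation finite. Thus (P) holds, while (C) fails at $(q,\omega)$.

Next, take a one-state pushdown automaton with a bottom symbol that cannot be popped. It can always push $X$ or $Y$, and it pops these symbols with two further, distinct actions. No member of $\overline R$ is bisimulation finite. Thus (C) holds vacuously, while (P) fails.

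## 4 The two conditions imply bisimulation finiteness

We first prove the burying lemma, which does not depend on (C) or (P). We then argue by induction on the set of infinite counters. In the induction step, (C) confines all new behaviour to a region in which the remaining counters are bounded. There (P) applies to the periodic configurations, and the burying lemma extends the conclusion to all configurations. Compactness completes the step.

### 4.1 A tail of every limit stack can be buried

Let $t_1,\dots,t_d$ be fresh letters. The *stack part* of a word is obtained by erasing these letters. Its *counter part* is the vector of their numbers of occurrences. In this subsection $B=R\cap U_F$ for some finite $F$. The choice $F=\emptyset$ gives $B=R$.

**Lemma 4.1.** For each $p\in Q$ one can construct a net language $L_{B,p}$ with the following property. It has a word with stack part $y$ and counter part $m$ iff $y$ is a prefix of some $w$ with $(p,w,m)\in B$.

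*Proof.* We describe an acceptor with $2d+1$ counters and a bottom marker standing for $\bot^\omega$. It works in three phases.

The first phase simulates a path from $c_0$ on the first $d$ counters, and ends in control state $p$. Whenever a symbol is put on the stack, including at initialisation, it may be marked. Marked symbols are output as they are pushed, from bottom to top. No rule may be applied to a marked symbol during this phase. The last counter records the number of unmarked symbols on the stack.

The second phase repeatedly moves a token from some counter $i\le d$ to counter $d+i$ and outputs $t_i$. The first $d$ counters and the last counter are not used afterwards. Acceptance therefore forces that all tokens were moved, and that the first phase ended with only marked symbols on the stack.

The third phase ignores the marks and continues the simulation, without output, on counters $d+1,\dots,2d$. It ends by guessing an $F$-alien $\approx_{|F|b}$-class and verifying that the current configuration belongs to it. For this it compares the control state and the top stack symbols, and subtracts the truncated counter values. It then empties the stack and those counters whose truncated value is $|F|b$.

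By Lemma 2.1, the accepted words describe exactly the members of $B$ with control state $p$, with the stack listed from the bottom. Reverse this language, and apply a transduction that pads the stack part with symbols $\bot$ and keeps an arbitrary prefix of it. ∎

**Lemma 4.2** (burying). Let $(p,z,m)\in\overline B$, and let $\mathcal D$ be a complete deterministic finite automaton over $\Gamma$. Then there are a factorisation $z=vz'$, with $v$ finite, and finite words $u$ and $x\ne\varepsilon$ such that:

1. $(p,ux^\omega,m)\in\overline B$, and every state that $\mathcal D$ visits on $ux^\omega$ is also visited on $z$.
2. For every $k\ge1$ there is a finite word $v_k$ with prefix $ux^k$ such that $(p,v_kz',m)\in\overline B$, and $v_k$ and $v$ lead $\mathcal D$ to the same state.

*Proof.* Annotate each stack symbol in the words of $L_{B,p}$ with the state in which $\mathcal D$ reads it. Keep only the words all of whose annotations are states visited on $z$. The result is a net language $L$. Let $\hat z$ be the annotated version of $z$.

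As $(p,z,m)\in\overline B$, there is a sequence of words of $L$ whose stack parts are prefixes of $\hat z$ of increasing length, and whose counter parts $m_j$ converge to $m$. We may assume that every $m_j$ agrees with $m$ on the finite entries of $m$. Choose runs $\rho_0,\rho_1,\dots$ for these words. By (W) we may assume that there are embeddings $f_j$ of $\rho_0$ into $\rho_j$ for all $j\ge1$.

Let $s_1,\dots,s_r$ be the stack parts of the symbols carried by $\rho_0$, and let $g_{j,i}$ be the stack part of $G_i(f_j)$. The word of $\rho_j$ then has stack part
$$g_{j,0}\,s_1\,g_{j,1}\cdots s_r\,g_{j,r}.$$
Let $t$ be the least index for which the lengths $|g_{j,t}|$ are unbounded. Passing to a subsequence, we may assume that $g_{j,i}$ is a fixed word $g_i$ for each $i<t$, that $|g_{j,t}|$ tends to infinity, and that $g_t:=g_{1,t}$ is nonempty. Then
$$\hat z=g_0s_1\cdots g_{t-1}s_t\,\hat z',$$
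where $\hat z'$ has every $g_{j,t}$ as a prefix. This defines the factorisation $z=vz'$.

Fix $k\ge1$. Applying (A) repeatedly to $f_1$ gives an embedding of $\rho_0$ with gaps $G_i(f_1)^k$. Apply (A) to this embedding and $f_j$, prescribing the order at $t$. We obtain a word of $L$ whose stack part begins with
$$g_0^{k+1}s_1\cdots g_{t-1}^{k+1}s_t\,g_t^k\,g_{j,t}$$
and whose counter part is $m_j+k(m_1-m_0)$. The vector $m_1-m_0$ is nonnegative, and it is zero wherever $m$ is finite. So, as $j$ tends to infinity, these counter parts converge to $m$. The stack parts converge to $\hat v_k\hat z'$, where
$$\hat v_k=g_0^{k+1}s_1\cdots g_{t-1}^{k+1}s_t\,g_t^k.$$

Erasing the annotations gives $(p,v_kz',m)\in\overline B$. The word $\hat v_k\hat z'$ is correctly annotated, since it is a limit of stack parts of words of $L$. Hence $v_k$ and $v$ both lead to the state that annotates the first symbol of $\hat z'$.

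Let $i\le t$ be least with $g_i\neq\varepsilon$. Obtain $u$ and $x$ from $s_1\cdots s_i$ and $g_i$ by erasing the annotations. Then $ux^k$ is a prefix of $v_k$, which proves (2). Item (1) follows by letting $k$ tend to infinity, because $\overline B$ is closed and all annotations in $\hat v_k$ are visited on $z$. ∎

### 4.2 Large counters yield no new behaviour

For the rest of Section 4 we assume (C), and hence (C′), as well as (P). For $I\subseteq\{1,\dots,d\}$, let $\overline R_I$ consist of the members of $\overline R$ in which all counters in $I$ have the value $\omega$. This set is compact and closed under transitions. We shall prove, by downward induction on $I$, that it is finite up to $\sim$.

So fix $I$, and suppose that $\overline R_J$ is finite up to $\sim$ for all $J\supsetneq I$. Let $F$ be the quotient by $\sim$ of the union of these sets $\overline R_J$. It is a finite, possibly empty, transition system.

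**Lemma 4.3.** There is a number $N$ such that, for each $j\notin I$, no member of $R\cap U_F$ has all its counters in $I\cup\{j\}$ greater than $N$. For any such $N$, a member of $\overline R_I$ is $F$-like as soon as one of its counters outside $I$ is greater than $N$.

*Proof.* Suppose that there is no such $N$. By compactness, for some $j\notin I$ the set $\overline{R\cap U_F}$ contains a configuration with value $\omega$ on $I\cup\{j\}$. By Lemma 4.2(1) it contains a periodic one. That configuration lies in $\overline R_{I\cup\{j\}}$, so it is $F$-like. This contradicts (C′).

For the second claim, suppose that $c\in\overline R_I\cap U_F$ has counter $j\notin I$ greater than $N$. By Lemma 2.3(4) there is $c'\in R\cap U_F$ with $c'\approx_{N+1}c$. This contradicts the choice of $N$. ∎

Fix such an $N$. Every member of $\overline R_I$ is now pushdown-like, so (P) yields the following.

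**Corollary 4.4.** Every periodic member of $\overline R_I$ is bisimulation finite. ∎

### 4.3 Finite behaviour extends to a neighbourhood

Let $K$ be the finite set of pairs $(p,m)$ in which $m$ is $\omega$ on $I$ and at most $N$ outside $I$. For $\kappa=(p,m)\in K$ we write $\kappa w$ for the configuration $(p,w,m)$, and we call it *small*. By Lemma 4.3, the members of $\overline R_I$ that are not small are $F$-like.

The transitions between small configurations are those of a pushdown automaton $\mathcal P$ with set of control states $K$. We shall also run $\mathcal P$ on finite stacks. An *extension* of $F$ is the disjoint union of $F$ with another finite system.

**Lemma 4.5.** Let $F'$ be an extension of $F$, and let $\kappa\in K$. There is a complete deterministic finite automaton $\mathcal D(F',\kappa)$, with a set of *alarm* states, such that a configuration $\kappa w\in\overline R_I$ is $F'$-like iff this automaton visits no alarm state on $w$.

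*Proof.* A path from $\kappa w\in\overline R_I$ that leaves the small configurations meets an $F$-like configuration, and from there on it meets no $F'$-alien one. So, by Lemma 2.1, $\kappa w$ is $F'$-like iff it reaches no $F'$-alien configuration in $\mathcal P$.

Let $T$ be the set of finite-stack configurations $\lambda y$ of $\mathcal P$ such that $|y|\ge|F'|b$ and the configurations $\lambda yw'$, for $w'\in\Gamma^\omega$, are $F'$-alien. This set is regular. The configuration $\kappa w$ reaches an $F'$-alien configuration in $\mathcal P$ iff $\kappa y$ reaches $T$ for some finite prefix $y$ of $w$. In a pushdown automaton the configurations that reach a regular set form a regular set [2]. So we can take a deterministic automaton for $\{y\mid\kappa y\text{ reaches }T\}$, with its accepting states as alarm states. ∎

**Lemma 4.6.** Let $F'$ be an extension of $F$, and let $c\in\overline R_I$ be small and $F'$-like. Then $c$ has a neighbourhood in which every member of $\overline R$ is $F'$-like.

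*Proof.* Otherwise $c=\kappa z$ belongs to $\overline{R\cap U_{F'}}$, by Lemma 2.3(4). Apply Lemma 4.2(1) with the automaton $\mathcal D(F',\kappa)$. It gives a periodic configuration $\kappa ux^\omega\in\overline{R\cap U_{F'}}$ on whose stack no alarm state is visited. This configuration lies in $\overline R_I$, so it is $F'$-like by Lemma 4.5. This contradicts (C′). ∎

### 4.4 Every limit is bisimulation finite

**Lemma 4.7.** Every small member $\kappa z$ of $\overline R_I$ is bisimulation finite.

*Proof.* We use Lemma 4.2 twice: first to find a tail of $z$ with finite behaviour, and then to replace that tail by a periodic one.

For $E\subseteq K$ and $y\in\Gamma^*$, let $E\cdot y$ be the set of control states in which $\mathcal P$ can reach the empty stack from some $\lambda y$ with $\lambda\in E$. Since $(E\cdot y)\cdot y'=E\cdot yy'$, this defines a deterministic automaton on the subsets of $K$, which we start in $\{\kappa\}$. Apply Lemma 4.2 to $\kappa z$ and this automaton, with $B=R$. We obtain $z=vz'$, words $u$ and $x$, and words $v_k$. Put $E=\{\kappa\}\cdot v$, so that $E=\{\kappa\}\cdot v_k$ for every $k$.

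By Corollary 4.4, $\kappa ux^\omega$ is $F'$-like for some extension $F'$ of $F$. The configurations $\kappa v_kz'$ belong to $\overline R$ and converge to $\kappa ux^\omega$. By Lemma 4.6, one of them is $F'$-like. It reaches $\lambda z'$ for every $\lambda\in E$. Therefore
$$\lambda z'\text{ belongs to }\overline R_I\text{ and is }F'\text{-like, for every }\lambda\in E.\tag{1}$$

Let $l=|F'|b$. Consider a deterministic automaton that performs two checks. It checks that its input agrees with $z$ on the first $|v|+l$ symbols, and enters a failure state if it does not. After the first $|v|$ symbols, it also runs all the automata $\mathcal D(F',\lambda)$ with $\lambda\in E$. By (1), it meets neither a failure nor an alarm on $z$. So Lemma 4.2(1) gives a periodic configuration $\kappa vy\in\overline R_I$ such that $y$ and $z'$ have the same first $l$ symbols, and no $\mathcal D(F',\lambda)$ with $\lambda\in E$ visits an alarm state on $y$.

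For $\lambda\in E$, the configuration $\lambda y$ is reachable from $\kappa vy$. It therefore lies in $\overline R_I$, and it is $F'$-like by Lemma 4.5. As $\lambda y\approx_l\lambda z'$, Lemmas 2.3(2) and 2.1 give
$$\lambda y\sim\lambda z'\quad\text{for every }\lambda\in E.\tag{2}$$

We claim that $\kappa vy\sim\kappa vz'$. Let $\mathcal S$ consist of the pairs $(\lambda\beta y,\lambda\beta z')$ such that $\lambda\beta$ is reachable from $\kappa v$ in $\mathcal P$. Both members of such a pair lie in $\overline R_I$. If $\beta=\varepsilon$, then $\lambda\in E$, and the two members are bisimilar by (2).

If $\beta\ne\varepsilon$, then the two members enable the same rules. Apply the same rule to both. There are two cases.

- Both targets are small. Then they again form a pair in $\mathcal S$.
- Neither target is small. Then both are $F$-like by Lemma 4.3, and hence $F'$-like. They are related by $\approx_l$, so they are bisimilar.

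Thus $\mathcal S\cup\mathcal S^{-1}\cup{\sim}$ is a bisimulation, which proves the claim. Since $\kappa vy$ is bisimulation finite by Corollary 4.4, so is $\kappa z$. ∎

**Theorem 4.8.** The configuration $c_0$ is bisimulation finite iff (C) and (P) hold.

*Proof.* One direction is Proposition 3.4. For the other we complete the induction step. By Lemma 4.7, every small $c\in\overline R_I$ is $F_c$-like for some extension $F_c$ of $F$. By Lemma 4.6, $c$ has a neighbourhood whose intersection with $\overline R$ is finite up to $\sim$. The small members of $\overline R_I$ form a compact set, so finitely many of these neighbourhoods cover them. All other members of $\overline R_I$ are $F$-like. Hence $\overline R_I$ is finite up to $\sim$.

The induction ends with $I=\emptyset$, and $R\subseteq\overline R_\emptyset$. ∎

## 5 Bisimulation finiteness is decidable

It remains to show that a violation of (C′) or (P) can be recognised. A periodic configuration $(p,ux^\omega,m)$ is given by the finite data $p$, $u$, $x$ and $m$.

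**Lemma 5.1.** Given a periodic configuration $c$, a finite system $F$ and a number $N$, one can decide:

1. whether $c\in\overline{R\cap U_F}$, and in particular whether $c\in\overline R$;
2. whether $c$ is $F$-like;
3. whether $F$ and $N$ witness that $c$ is pushdown-like.

*Proof.* Let $c=(p,ux^\omega,m)$.

For (1), take $B=R\cap U_F$. Restrict $L_{B,p}$ to the words whose stack part lies in $ux^*$ and whose counter part agrees with $m$ on the finite entries of $m$. This is a regular restriction. Rename all stack symbols to a single letter $t_0$. Then $c\in\overline B$ iff $t_0$ and the letters $t_i$ with $m_i=\omega$ are simultaneously unbounded in the resulting language. This is decidable by Theorems 2.5 and 2.6(ii).

For (2) and (3) we represent $c$ by an ordinary configuration of another net. Delete the counters that have the value $\omega$. Introduce a stack symbol $[s]$ for each of the finitely many suffixes $s$ of $ux^\omega$. If $s=Xs'$, then for each rule rewriting $X$ to $\alpha$ add a copy rewriting $[s]$ to $\alpha[s']$. A stack $\beta[s]$ now represents $\beta s$, and transitions correspond exactly.

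By Lemma 2.1, the answer to (2) is negative iff some path from $c$ ends in an $F$-alien configuration. The answer to (3) is negative iff some such path also passes through a configuration with a finite counter greater than $N$. The final configuration is tested as in Lemma 4.1. The intermediate one is tested by removing and restoring $N+1$ tokens. So both questions reduce to reachability. ∎

**Lemma 5.2.** Given a periodic configuration $c$ together with witnesses $F$ and $N$ that it is pushdown-like, one can decide whether $c$ is bisimulation finite.

*Proof.* Increasing $N$, we may assume that the finite counters of $c$ are at most $N$. We construct a pushdown automaton with a configuration bisimilar to $c$, and apply Theorem 2.4.

Put $l=|F|b+1$. The control of the automaton stores the control state of the net, the values of the finite counters, and the top $l$ stack symbols. Its stack holds the rest of the stack of the net, ending in a symbol $[s]$ as in the previous proof. From its control and its top symbol the automaton knows $l+1$ stack symbols of the net. So in one step it can apply a rule of the net and determine the top $l$ symbols of the target configuration $e$.

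If the finite counters of $e$ are at most $N$, the simulation continues. Otherwise $e$ is $F$-like. The known part of $e$ then determines a state $f$ of $F$ with $e\sim_{|F|}f$, and $e\sim f$ by Lemma 2.1. In this case the step leads to a copy of $f$ in the control, from which the automaton follows $F$ without changing its stack.

Relate each simulating configuration to the configuration that it represents, and each configuration with control $f\in F$ to all configurations bisimilar to $f$. The symmetric closure of this relation is a bisimulation. ∎

**Theorem 5.3.** It is decidable whether an ordinary configuration of a pushdown Petri net is bisimulation finite. If it is, a bisimilar finite system can be computed.

*Proof.* Run the following three searches in parallel.

1. Search for a finite $F$ such that $c_0$ is $F$-like.
2. Search for a finite $F$ and a periodic $F$-like configuration in $\overline{R\cap U_F}$.
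3. Search for a periodic $c\in\overline R$ and witnesses that it is pushdown-like, such that $c$ is not bisimulation finite.

Every candidate can be checked by Lemmas 5.1 and 5.2. The first search succeeds iff $c_0$ is bisimulation finite, and then $c_0$ is bisimilar to any $f\in F$ with $c_0\sim_{|F|}f$. The second succeeds iff (C′) fails, and the third iff (P) fails. By Proposition 3.2 and Theorem 4.8, one of these two succeeds iff $c_0$ is not bisimulation finite. ∎

On deterministic systems bisimilarity coincides with trace equivalence, so the Myhill–Nerode theorem gives the following consequence.

**Corollary 5.4.** Given a pushdown Petri net whose reachable transition system is deterministic, it is decidable whether its set of traces is a regular language. ∎

The use of reachability in Theorem 5.3 cannot be avoided.

**Proposition 5.5.** Reachability reduces in polynomial time to the complement of bisimulation finiteness, both for pushdown Petri nets and for Petri nets.

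*Proof.* We may assume that the stack always ends in a bottom symbol $Z$ that occurs nowhere else, that the target is $(q,Z\bot^\omega,0)$, and that no rule leaves $q$. Add a counter, and a new initial state that increments it arbitrarily often before starting the net. Add a rule that decrements this counter at $(q,Z)$. For each counter, add a rule at $(q,Z)$ that removes and restores one of its tokens. At every other pair of a control state and a symbol other than $\bot$, add an idle loop. Give all rules the same label.

The only deadlock that can be reached is the target, with the new counter equal to zero. If the target is unreachable, the new system is bisimilar to a single loop. Otherwise, the configuration reached by $k$ initial increments is at a finite distance of at least $k$ from a deadlock. This distance is invariant under bisimilarity, so infinitely many classes are reachable. ∎

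## 6 The problem is Ackermann-complete for Petri nets

Without a stack there are only finitely many small configurations, and the induction of Section 4 bounds the size of the quotient.

Let $A_1(n)=2n$ and $A_{k+1}(n)=A_k^{\,n}(1)$. We use the following bound of Leroux and Schmitz [17]. There is a constant $\gamma$ such that, for labelled vector addition systems with states of dimension $d$ and size $s$, time $A_{d+\gamma}(s+\gamma)$ suffices to decide reachability and to compute a finite automaton for the scattered subwords of the reachability language.

**Theorem 6.1.** Bisimulation finiteness of Petri nets is Ackermann-complete.

*Proof.* Hardness follows from Proposition 5.5, since reachability in Petri nets is Ackermann-hard [4, 14].

For the upper bound, let the input have size $s$, and suppose that $c_0$ is bisimulation finite. Let $n_r$ be the number of $\sim$-classes met by the sets $\overline R_I$ with $|I|\ge r$. Thus $n_{d+1}=0$.

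Consider a set $I$ of size $r$. The system $F$ of Section 4.2 has at most $n_{r+1}$ states. For $B=R\cap U_F$ the acceptors of Lemma 4.1 need no stack. They have dimension $2d$, and their size is elementary in $s+n_{r+1}$. Let $N$ bound the number of states of the automata for their scattered subwords.

Suppose that one of these automata accepts a word with more than $N$ occurrences of each of some letters. Then each of these letters lies on a cycle along the accepting path, so they are simultaneously unbounded. By the first claim of Lemma 4.3, this cannot happen for the letters $t_i$ with $i\in I\cup\{j\}$, where $j\notin I$. Hence $N$ has the property required in that lemma, and all but at most $|Q|(N+1)^d$ members of $\overline R_I$ are $F$-like.

Summing over the sets $I$ of size $r$, we get
$$s+n_r\le A_{2d+\gamma'}(s+n_{r+1}+\gamma')$$
for a constant $\gamma'$. After $d+1$ iterations this gives a computable bound on $n_0$ of the form $A_{O(s)}(O(s))$. It now suffices to test whether $c_0$ is $F$-like for some $F$ of at most that size. By Lemma 5.1(2) these tests are reachability queries of dimension $d$, so the total time is again $A_{O(s)}(O(s))$. ∎

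**Comment on Definition 2.2.** Every step of the nets under examination is observable; $\varepsilon$-labels occur only in the auxiliary acceptors. This is what makes Lemma 2.3(2) true: a test of bounded depth, in the sense of [7], sees only a bounded part of a configuration. Some restriction of this kind is necessary, since finiteness up to weak bisimilarity is undecidable already for Petri nets [11].
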